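\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Bp}{\mathbf{B}_+}
\newcommand{\Dp}{\mathbf{D}_+}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\NS}{NS}

\numberwithin{equation}{section}

\begin{document}
\title[Boundedness for nef and big polarizations]{Boundedness of semistable sheaves for nef and big polarizations}
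\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Maruyama's boundedness theorem for reflexive sheaves to polarizations that are only nef and big. If $H$ is such a class on a complex projective manifold of dimension $n$, then the $H$-semistable reflexive sheaves with fixed rank and first Chern class and with $c_2H^{n-2}$ bounded above are bounded away from the prime divisors $D$ with $H^{n-1}D=0$. For $n\ge3$ no larger open set has this property. The class $H$ need not be semiample or rational. The result is deduced from a statement that is uniform over all birational models, which also gives boundedness for vector bundles with respect to arbitrary big classes.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most finiteness statements about semistable sheaves rest on a theorem of Maruyama. On an $n$-dimensional projective manifold with an ample class $H$, it says that the semistable reflexive sheaves of given rank and first Chern class form a bounded set once the single number $c_2H^{n-2}$ is bounded from above.

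The polarizations that occur in birational geometry are often only \emph{nef and big}. This happens for the canonical class of a minimal manifold of general type, for the pullback of an ample class to a resolution, and for any big class on the boundary of the ample cone. Harder-Narasimhan filtrations, the Bogomolov inequality and the Kobayashi-Hitchin correspondence are all available for such classes, and one would like to have Maruyama's theorem as well.

Taken literally it is false. A sheaf can be modified along a divisor $D$ with $H^{n-1}D=0$ in more and more complicated ways while it stays semistable and $c_2H^{n-2}$ stays bounded. The problem is to decide whether this is the only source of unboundedness. For semiample $H$ one can contract these divisors and work with an ample class on a normal variety. In general there is no such contraction, and there are no general members of $|mH|$ to which one could restrict.

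Here we solve this problem in characteristic zero. Let $X$ be a complex projective manifold of dimension $n\ge2$. For a torsion-free sheaf $E$ of rank $r$ and a movable curve class $\gamma$ put
\[
\mu_\gamma(E):=\frac{c_1(E)\gamma}{r},\qquad \Delta(E):=2rc_2(E)-(r-1)c_1(E)^2 .
\]

\begin{Def}[Semistability]
The sheaf $E$ is {\em $\gamma$-semistable} if none of its non-zero torsion-free quotients has smaller slope $\mu_\gamma$. For a nef class $H\in N^1(X)_\R$, a class $\xi\in N^1(X)$ and $c\in\R$, let $\cR_H(r,\xi,c)$ be the set of isomorphism classes of $H^{n-1}$-semistable reflexive sheaves $E$ with
\[
\rk E=r,\qquad c_1(E)\equiv\xi,\qquad \Delta(E)H^{n-2}\le c .
\]
\end{Def}

\begin{Def}[Boundedness over an Open Set]
A set of coherent sheaves on $X$ is {\em bounded over} an open subset $V\subset X$ if there is a bounded set $\cF$ of sheaves on $X$, in the sense of \cite[Definition 1.7.5]{HL}, such that each of the given sheaves is isomorphic over $V$ to a member of $\cF$.
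\end{Def}

When $H$ is nef and big, only finitely many prime divisors $D$ satisfy $H^{n-1}D=0$. We write $\Dp(H)$ for their union.

\begin{thm}[$\subset$ Corollary \ref{cor:nefbig} and Proposition \ref{prop:sharp}, Boundedness for nef and big classes]\label{thm:intro1}
Let $H\in N^1(X)_\R$ be nef and big.
\begin{enumerate}
\item Every set $\cR_H(r,\xi,c)$ is bounded over $X\setminus\Dp(H)$.
\item If $n\ge3$, $r\ge2$ and $V$ is an open set meeting $\Dp(H)$, then $\cR_H(r,\xi,c)$ is not bounded over $V$ for some $\xi$ and $c$.
\end{enumerate}
\end{thm}

So for $n\ge3$ Maruyama's theorem holds word for word for a nef and big class $H$ exactly when $H^{n-1}$ is positive on every prime divisor.

The proof gives more, since its constants do not depend on the manifold on which the polarization lives. Let $U\subset X$ be a non-empty open set. By a \emph{$U$-modification} we mean a birational morphism $\pi:Y\to X$ from a projective manifold that is an isomorphism over $U$; we then regard $U$ as a subset of $Y$. Given an ample $\Q$-divisor $A$ on $X$, we say that a nef class $H\in N^1(Y)_\R$ \emph{dominates $A$ over $U$} if
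\[
H\equiv\pi^*A+P+D
\]
with $P$ nef and $D$ an effective $\R$-divisor supported in $Y\setminus U$.

\begin{thm}[$\subset$ Theorem \ref{thm:main}, Uniform boundedness over birational models]\label{thm:intro2}
Fix $U$, $A$, $r$, $\xi$ and real numbers $v,c$. There is a bounded set $\cF$ of sheaves on $X$ with the following property. Let $\pi:Y\to X$ be any $U$-modification, let $H$ be any nef class on $Y$ that dominates $A$ over $U$ and has $H^n\le v$, and let $E$ be an $H^{n-1}$-semistable reflexive sheaf of rank $r$ on $Y$ with $\pi_*c_1(E)\equiv\xi$ and $\Delta(E)H^{n-2}\le c$. Then $E|_U\cong F|_U$ for some $F\in\cF$.
\end{thm}

The manifolds $Y$ in this statement do not themselves form a bounded family in general. This lets us take limits along Fujita approximations and drop nefness, using the positive products $\langle\alpha^p\rangle$ of \cite{BFJ}.

\begin{cor}[$\subset$ Corollary \ref{cor:big}]
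Let $\alpha\in N^1(X)_\R$ be big. The $\langle\alpha^{n-1}\rangle$-semistable vector bundles with fixed rank and first Chern class and with $\Delta\cdot\langle\alpha^{n-2}\rangle$ bounded above are bounded over the complement of the divisorial part of the augmented base locus of $\alpha$.
\end{cor}

To prove Theorem \ref{thm:intro2} we replace the factors of $H^{n-2}$ by $A$ one at a time. Semistability is lost in the process, but only by a bounded amount. Before each replacement we change $E$ outside $U$ so as to minimize the sum of its discriminant and a penalty for instability. The restriction of a minimizer to a boundary divisor is nearly semistable, so the Bogomolov inequality on that divisor controls the change of the discriminant. There is an error term that depends on $Y$, and we make it small by working on a highly ramified cover. Consequences for Chern classes, for global generation and for non-projective contractions are collected in Section \ref{sec:applications}.

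\subsection*{Comparison with Other Work: }
For ample polarizations the theorem is due to Maruyama \cite{Mar}, and to Langer \cite{La04} in positive and mixed characteristic. Versions that are uniform over compact sets of ample classes were obtained in \cite{MW,GT,GRT}, and for pure sheaves by Pavel-Ross-Toma \cite{PRT}. Langer \cite{La22b,La26} has defined second Chern classes of reflexive sheaves on normal projective varieties and proved boundedness there for ample polarizations. This is the closest result to ours that we know, and it corresponds to a semiample $H$. We know of no earlier result for classes that are not semiample in which only $\Delta H^{n-2}$ is controlled, or in which the birational model varies. Semistability for movable classes is studied in \cite{GKP}, and Jinnouchi \cite{Jin} treats the Kobayashi-Hitchin correspondence and the equality case of the Bogomolov inequality for nef and big classes.

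Several of our tools have appeared before. Allowing a bounded failure of semistability goes back to Maruyama; we use it as in \cite[Section 2]{PRT}, where the bound is allowed to grow when the polarization is changed. Lemma \ref{lem:BH} is a quantitative form of the usual combination of the Bogomolov inequality with the Hodge Index Theorem \cite{MW,GT}. Elementary transformations were used to find best extensions across an exceptional divisor by Chen-Sun \cite{CS}. On resolutions of surface singularities, Langer \cite[Section 1]{La26} combines such minimal extensions with Kummer covers of growing degree, as we do in Section \ref{sec:comparison} for a different functional and in higher dimension. The covers are a variant of Kawamata's \cite{Kaw}. Lemma \ref{lem:local} is a case of the local Bogomolov inequality of Wahl and Langer \cite{Wa,La00}, and the averaging in Proposition \ref{prop:average} is close to a formula of Iyer-Simpson \cite{IS}. We prove all of these in the form we need.

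Our argument uses resolution of singularities and the Bogomolov inequality without correction terms, and we have no result in positive characteristic.

\section{Preparations}\label{sec:preparations}

We work over $\C$, and a projective manifold is a smooth connected projective variety. A curve class is \emph{movable} if it is non-negative on effective divisors. Products of nef divisor classes are examples. A reflexive sheaf on a manifold is locally free outside codimension three, and its restriction to a smooth divisor is torsion-free. Duals of the members of a bounded set again form a bounded set \cite[Proposition 1.2]{Gro}. So if a set of reflexive sheaves is bounded over $V$, the set $\cF$ may be taken to consist of reflexive sheaves.

\begin{Def}
The {\em instability} of a non-zero torsion-free sheaf $E$ with respect to a movable class $\gamma$ is
\[
\iota_\gamma(E):=\sup_Q\big(\mu_\gamma(E)-\mu_\gamma(Q)\big)\ \ge0,
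\]
where $Q$ runs through the non-zero torsion-free quotients of $E$.
\end{Def}

Thus $E$ is $\gamma$-semistable exactly when $\iota_\gamma(E)=0$. Neither $\iota_\gamma(E)$ nor $\Delta(E)$ changes when $E$ is twisted by a line bundle.

\begin{Lem}\label{lem:iota}
Let $E$ be a torsion-free sheaf on a projective manifold $V$.
\begin{enumerate}
\item We have $\iota_{\gamma+\gamma'}(E)\le\iota_\gamma(E)+\iota_{\gamma'}(E)$. If $E(M)$ is globally generated, then $\iota_\gamma(E)\le\mu_\gamma(E)+M\gamma$.
\item If $B$ is an effective divisor and $E(-B)\subset E'\subset E$ in codimension one, then $\iota_\gamma(E')\le\iota_\gamma(E)+B\gamma$.
\item Let $f:W\to V$ be a generically finite surjection of projective manifolds and let $\gamma$ be a product of nef classes on $V$. Let $E'$ be a torsion-free sheaf on $W$ that is isomorphic to $f^*E$ outside $f^{-1}(T)$, where $T\subset V$ is closed of codimension at least two. Then
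\[
\deg f\cdot\iota_\gamma(E)\le\iota_{f^*\gamma}(E').
\]
Equality holds if $f$ is birational, and also if $f$ is finite and $\gamma$ is a power of an ample rational class.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The function $\iota_\gamma(E)$ is a supremum of linear functions of $\gamma$. If $E(M)$ is globally generated then $c_1(Q(M))$ is effective for each torsion-free quotient $Q$, so $\mu_\gamma(Q)\ge-M\gamma$.

(2) In codimension one, a torsion-free quotient of $E'$ contains a quotient of $E(-B)$ of the same rank. Its slope is therefore at least $\mu_\gamma(E)-\iota_\gamma(E)-B\gamma$, while $\mu_\gamma(E')\le\mu_\gamma(E)$.

(3) A torsion-free quotient is determined at the generic point, so each such quotient $Q$ of $E$ gives a quotient $Q'$ of $E'$. If $f$ is birational, all quotients of $E'$ arise this way. The class $c_1(Q')-f^*c_1(Q)$ is a combination of divisors contracted by $f$, and these have degree zero on $f^*\gamma$. Hence $\mu_{f^*\gamma}(Q')=\deg f\cdot\mu_\gamma(Q)$, and the same holds for $E'$ and $E$. In the last case the Harder-Narasimhan filtration of $E$ pulls back to that of $f^*E$ by \cite[Lemma 3.2.2]{HL}.
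\end{proof}

We quote two theorems. The first is the Bogomolov inequality for nef polarizations \cite[Theorem 3.2]{La04}, see also \cite{La22a}.

\begin{thm}\label{thm:Bogomolov}
Let $V$ be a projective manifold of dimension $m\ge2$, let $\Omega$ be a product of $m-2$ rational nef classes, and let $Q$ be a rational nef class with $Q\Omega\not\equiv0$. Then $\Delta(E)\Omega\ge0$ for every $Q\Omega$-semistable torsion-free sheaf $E$.
\end{thm}

The second is the boundedness theorem of Maruyama \cite{Mar}, see also \cite[Theorem 4.4]{La04}.

\begin{thm}\label{thm:Maruyama}
Let $A$ be an ample $\Q$-divisor on a projective manifold $X$ of dimension $n\ge2$. The reflexive sheaves $F$ with fixed rank and fixed numerical class $c_1(F)$, and with $\Delta(F)A^{n-2}$ and $\iota_{A^{n-1}}(F)$ bounded above, form a bounded set.
\end{thm}

The next lemma extends the Bogomolov inequality to unstable sheaves, and says how the instability reacts when one factor of the polarization is changed.

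\begin{Lem}\label{lem:BH}
Let $V$ and $\Omega$ be as in Theorem \ref{thm:Bogomolov}, let $H$ be a rational nef class with $p:=H^2\Omega>0$, and let $E$ be torsion-free of rank $r$.
\begin{enumerate}
\item We have $p\cdot\Delta(E)\Omega+r^3\iota_{H\Omega}(E)^2\ge0$.
\item If $Q$ is a rational nef class with $s:=HQ\Omega>0$, then
\[
\iota_{Q\Omega}(E)^2\le\frac{s^2}{p^2}\Big(8r^2\iota_{H\Omega}(E)^2+2p\max\{\Delta(E)\Omega,0\}\Big).
\]
\end{enumerate}
\end{Lem}
\begin{proof}
Write $\iota=\iota_{H\Omega}(E)$ and $\delta=\Delta(E)\Omega$, and in case (1) take $Q=H$. Let $0=E_0\subset\dots\subset E_l=E$ be the Harder-Narasimhan filtration for $Q\Omega$, with factors $G_i$ of rank $r_i$. Put
\[
\eta_i=\frac{c_1(G_i)}{r_i}-\frac{c_1(E)}r,\qquad x_i=\eta_iH\Omega,\qquad y_i=\eta_iQ\Omega,\qquad z_i=\eta_i^2\Omega .
\]
Then $\sum r_i\eta_i=0$ and $y_1>\dots>y_l=-\iota_{Q\Omega}(E)$. The identity
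\[
\frac{\Delta(E)}r=\sum_i\frac{\Delta(G_i)}{r_i}-\sum_i r_i\eta_i^2
\]
and Theorem \ref{thm:Bogomolov} give
\begin{equation}\label{eq:z}
-\sum r_iz_i\le\delta/r .
\end{equation}
By the Hodge Index Theorem, the form $(\eta,\eta')\mapsto\eta\eta'\Omega$ is negative semidefinite on the orthogonal complement of $H$.

(1) Here $pz_i\le y_i^2$ and $-\iota\le y_i\le(r-1)\iota$. Expanding
\[
\sum r_i(y_i+\iota)\big((r-1)\iota-y_i\big)\ge0
\]
gives $\sum r_iy_i^2\le r(r-1)\iota^2$, and the claim follows from \eqref{eq:z}.

(2) Let $q=Q^2\Omega$, so that $0\le pq\le s^2$. The Gram determinant of $H,Q,\eta_i$ is non-negative, which reads
\[
py_i^2+qx_i^2\le2sx_iy_i-(s^2-pq)z_i .
\]
Put $y=(\sum r_iy_i^2)^{1/2}$. For $k<l$ we have
\[
\sum_{i\le k}r_ix_i=\rk(E/E_k)\big(\mu_{H\Omega}(E)-\mu_{H\Omega}(E/E_k)\big)\le r\iota,
\]
and for $k=l$ the sum vanishes. Summation by parts gives $\sum r_ix_iy_i\le r\iota(y_1-y_l)\le\sqrt2\,r\iota y$. Together with \eqref{eq:z} we obtain
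\[
py^2\le2\sqrt2\,sr\iota y+s^2\max\{\delta,0\}\le\frac p2y^2+\frac{4s^2r^2\iota^2}p+s^2\max\{\delta,0\}.
\]
Since $\iota_{Q\Omega}(E)\le y$, this proves (2).
\end{proof}

Both inequalities remain valid if all intersection numbers, and hence all slopes, are multiplied by the same positive constant.

Finally we recall some facts on the augmented base locus $\Bp(\alpha)$ of a big class $\alpha$. It is a proper closed subset, it contains the stable base locus when $\alpha$ is a $\Q$-divisor, and $\Bp(\alpha')\subset\Bp(\alpha)$ for all $\alpha'$ close to $\alpha$ \cite[Section 1]{ELMNP1}. Let $\Dp(\alpha)$ be the union of the prime divisors contained in $\Bp(\alpha)$. If $\alpha$ is also nef, these are the prime divisors $D$ with $\alpha^{n-1}D=0$, by Nakamaye's theorem for real classes \cite[Section 5]{ELMNP2}. So the notation agrees with that of the introduction.

\section{Kummer covers and descent}\label{sec:covers}

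Call a simple normal crossing divisor $B$ on a projective manifold $V$ \emph{admissible} if each of its components is defined, near each of its points, by an invertible regular function on $V\setminus B$. For $N\ge1$ let $\tau:V_N\to V$ be the normalization of $V$ in the field generated by the $N$-th roots of all invertible functions on $V\setminus B$. These functions form a finitely generated group modulo constants, so $\tau$ is a finite abelian Galois cover. We call it the \emph{$N$-th Kummer cover} of $(V,B)$.

\begin{Lem}\label{lem:Kummer}
\begin{enumerate}
\item Let $Z=\sum Z_j$ be a simple normal crossing divisor, and let $M$ be a divisor such that $M$ and all $M-Z_j$ are very ample. Let $R$ be the sum of $n+1$ general members of each of the systems $|M|$ and $|M-Z_j|$, where $n=\dim V\ge2$. Then $Z+R$ is admissible.
\item If $B=\sum B_i$ is admissible then $V_N$ is smooth, $\tau$ is \'etale outside $B$, and $\tau^*B_i=NB_i'$ for a smooth divisor $B_i'$ whose components are permuted transitively by the Galois group.
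\end{enumerate}
\end{Lem}
\begin{proof}
(1) By Bertini's Theorem $Z+R$ has simple normal crossings. Given a point $x$, each system has a chosen member that misses $x$, say $R_0\in|M|$ and $R_j\in|M-Z_j|$. A function with divisor $Z_j+R_j-R_0$ defines $Z_j$ near $x$. A component $R'$ of $R$ is defined near $x$ by a function with divisor $R'-R_0$ or $R'-R_j$.

(2) Near a given point choose analytic coordinates with $B=\{x_1\cdots x_l=0\}$, where $x_1,\dots,x_l$ are invertible on $V\setminus B$. Every invertible function on $V\setminus B$ is locally a Laurent monomial in $x_1,\dots,x_l$ times a holomorphic unit, and the unit has a holomorphic $N$-th root. So each local branch of $\tau$ is obtained by extracting the $N$-th roots of $x_1,\dots,x_l$. Transitivity holds for any Galois cover.
\end{proof}

The next two results take a sheaf on a cover back to the base.

\begin{Lem}\label{lem:local}
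Let $f:W\to V$ be a generically finite surjection of projective manifolds of dimension $n\ge2$, and let $A$ be an ample $\Q$-divisor on $V$. Let $E$ on $W$ and $F$ on $V$ be reflexive sheaves with $E\cong f^*F$ outside $f^{-1}(T)$, where $T\subset V$ is closed of codimension at least two. Then
\[
\deg f\cdot\Delta(F)A^{n-2}\le\Delta(E)f^*A^{n-2}.
\]
\end{Lem}
\begin{proof}
After cutting by $n-2$ general members of a very ample multiple of $A$, we may assume that $n=2$, that $E$ and $F$ are locally free of rank $r$, and that $T$ is finite. Then $f_*\cO_W$ is locally free. For $k\ge1$ put $\cV=(E\otimes E^\vee)^{\otimes k}$ and $\cV_0=(F\otimes F^\vee)^{\otimes k}$. The torsion-free sheaf $f_*\cV$ agrees with the bundle $\cV_0\otimes f_*\cO_W$ outside $T$, so it is a subsheaf of finite colength of that bundle. Moreover $R^1f_*\cV$ has finite support and $R^2f_*\cV=0$. Hence
\[
\chi(W,\cV)\le\chi(V,\cV_0\otimes f_*\cO_W).
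\]
We have $\ch(\cV)=r^{2k}-kr^{2k-2}\Delta(E)$, and similarly for $\cV_0$. So Riemann-Roch gives
\[
r^2\chi(\cO_W)-k\Delta(E)\le r^2\chi(f_*\cO_W)-k\deg f\cdot\Delta(F).
\]
Now divide by $k$ and let $k$ tend to infinity.
\end{proof}

\begin{prop}\label{prop:average}
Let $B=\sum B_i$ be an admissible divisor on a projective manifold $X$ of dimension $n\ge2$, and let $A$ be an ample $\Q$-divisor. There is a constant $C$, depending only on $X$, $A$, $r$ and the list of numerical classes of the $B_i$, with the following property. For every Kummer cover $\sigma:X_N\to X$ of $(X,B)$ and every Galois equivariant reflexive sheaf $F'$ of rank $r$ on $X_N$, some eigensheaf $F$ of $\sigma_*F'$ satisfies
\[
\Delta(F)A^{n-2}\le\frac{\Delta(F')\sigma^*A^{n-2}}{\deg\sigma}+C,\qquad
\iota_{A^{n-1}}(F)\le\frac{\iota_{\sigma^*A^{n-1}}(F')}{\deg\sigma}+C .
\]
\end{prop}
\begin{proof}
Decompose $\sigma_*\cO_{X_N}=\bigoplus L_\psi$ and $\sigma_*F'=\bigoplus F_\psi$ according to the $\deg\sigma$ characters $\psi$ of the Galois group. Each $L_\psi$ is a line bundle and each $F_\psi$ is reflexive of rank $r$.

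We first check that in codimension one the natural map $\sigma^*F_\psi\to F'$ gives
\begin{equation}\label{eq:sandwich}
F'(-\sigma^*B)\subset\sigma^*F_\psi\subset F'.
\end{equation}
Outside $B$ the map is an isomorphism by Galois descent. At a generic point of $B$ let $t$ be a local equation. A generator of $L_\phi$ vanishes to the same order along all divisors above this point, and this order is less than $N$, as otherwise the generator would be divisible by $t$. The product of generators of $L_\phi$ and $L_{\phi^{-1}}$ thus vanishes to order at most one on $X$, so $t\in L_\phi L_{\phi^{-1}}$. It follows that $tF_{\psi\phi}\subset L_\phi F_\psi$ for all $\phi$, which is \eqref{eq:sandwich}. By Lemma \ref{lem:iota}(2) and (3), the second inequality of the proposition holds for every $F_\psi$ as soon as $C\ge BA^{n-1}$.

Let $\Pi\subset N^1(X)_\R$ be the compact set of classes $\sum w_iB_i$ with $0\le w_i\le1$. The subsheaf $\sigma^*F_\psi\subset F'$ is Galois invariant. So by \eqref{eq:sandwich} there are a rational class $\nu$ on $X$ and classes $\theta_\psi\in\Pi$ with
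\[
c_1(F')\equiv r\sigma^*\nu,\qquad c_1(F_\psi)\equiv r(\nu-\theta_\psi).
\]
The same argument applied to $\cO_{X_N}$ gives $c_1(L_\psi)\equiv-\theta'_\psi$ with $\theta'_\psi\in\Pi$.

Let $S\subset X$ be a surface cut out by $n-2$ general members of a fixed very ample multiple of $A$, and let $S'=\sigma^{-1}(S)$. Both are smooth, and all our sheaves are locally free along them. For $x\in N^1(X)_\R$ put
\[
h(x)=\chi(\cO_S)+\tfrac12\,x|_S\cdot(x|_S-K_S),
\]
and define $h'$ on $N^1(X_N)_\R$ in the same way using $S'$. If $x$ is the class of a line bundle $M$, Riemann-Roch turns the equality $\chi(S',F'\otimes\sigma^*M)=\sum_\psi\chi(S,F_\psi\otimes M)$ into
\[
h'(\sigma^*(\nu+x))-\frac{\Delta(F')S'}{2r^2}=\sum_\psi\Big(h(\nu+x-\theta_\psi)-\frac{\Delta(F_\psi)S}{2r^2}\Big).
\]
Both sides are polynomials in $x$, so we may substitute $x=-\nu$. As $h'(0)=\chi(\cO_{S'})=\sum_\psi h(-\theta'_\psi)$, we find
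\[
\sum_\psi\Delta(F_\psi)S=\Delta(F')S'+2r^2\sum_\psi\big(h(-\theta_\psi)-h(-\theta'_\psi)\big).
\]
The oscillation of $h$ on $-\Pi$ depends only on $X$, $A$ and the classes of the $B_i$. So an eigensheaf with the smallest $\Delta(F_\psi)S$ satisfies the first inequality.
\end{proof}

\section{A comparison theorem for discriminants}\label{sec:comparison}

This section contains the main estimate. Let $A$ be an ample $\Q$-divisor on $X$, and let $\pi:Y\to X$ be a $U$-modification such that $Y\setminus U$ is a simple normal crossing divisor with components $D_i$. Suppose that
\begin{equation}\label{eq:setup}
H\equiv\pi^*A+P+D,\qquad D=\sum d_iD_i,
\end{equation}
where $H$ and $P$ are ample rational classes and the $d_i$ are non-negative rational numbers. Fix an admissible divisor on $Y$ that contains all the $D_i$, and let $\tau:Y_N\to Y$ be its $N$-th Kummer cover, with Galois group $G$.

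We omit pullbacks of divisor classes from the notation. All intersection numbers and slopes on $Y_N$ and on its divisors are divided by $\deg\tau$.

Let $E$ be a reflexive sheaf of rank $r$ on $Y$. Denote by $\cE_N$ the set of $G$-equivariant reflexive sheaves on $Y_N$ that are equivariantly isomorphic to $\tau^*E$ over $\tau^{-1}(U)$.

\begin{thm}\label{thm:comparison}
Let $u=A^n$, and suppose that
\[
H^n\le v,\qquad\Delta(E)H^{n-2}\le c,\qquad\iota_{H^{n-1}}(E)\le a.
\]
There is a constant $C_1$ depending only on $n,r,u,v,a,c$ such that for all sufficiently large $N$ some $E'\in\cE_N$ satisfies
\[
\Delta(E')A^{n-2}\le C_1,\qquad\iota_{A^{n-1}}(E')\le C_1 .
\]
\end{thm}

How large $N$ must be depends on $Y$ and $H$, but $C_1$ does not.

\begin{proof}
For $0\le j\le n-2$ put $\Omega_j=A^jH^{n-2-j}$ and $p_j=H^2\Omega_j$. By \eqref{eq:setup} the numbers $A^jH^{n-j}$ are non-increasing for $0\le j\le n$, so they lie between $u$ and $v$. Let $\lambda=1+r^3/u$, and for $F\in\cE_N$ define
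\[
\Phi_j(F)=\Delta(F)\Omega_j+\lambda\,\iota_{H\Omega_j}(F)^2 .
\]
By Lemma \ref{lem:BH}(1),
\begin{equation}\label{eq:coercive}
\Phi_j(F)\ge\max\big\{\iota_{H\Omega_j}(F)^2,\ \Delta(F)\Omega_j\big\}\ge0 .
\end{equation}
Put $\kappa=8r^2+2v$. For any rational nef class $Q$ with $HQ\Omega_j>0$, Lemma \ref{lem:BH}(2) now gives
\begin{equation}\label{eq:change}
\iota_{Q\Omega_j}(F)^2\le\Big(\frac{HQ\Omega_j}{p_j}\Big)^2\kappa\,\Phi_j(F).
\end{equation}
In particular
\begin{equation}\label{eq:changeA}
\iota_{A\Omega_j}(F)^2\le\kappa\,\Phi_j(F).
\end{equation}
For fixed $N$ the values of $\Phi_j$ are non-negative rational numbers with bounded denominators, so $\Phi_j$ attains a minimum on $\cE_N$.

We show by induction on $j$ that for large $N$ this minimum is at most a constant $k_j$ depending only on $n,r,u,v,a,c$. The case $j=n-2$ proves the theorem, by \eqref{eq:coercive} and \eqref{eq:changeA}. For $j=0$, Lemma \ref{lem:iota}(3) gives $\Phi_0(\tau^*E)\le c+\lambda a^2$.

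So let $j\le n-3$, and let $F\in\cE_N$ minimize $\Phi_j$, with $\Phi_j(F)\le k_j$. Put $\Omega'=A^jH^{n-3-j}$. Then $\Omega_j=H\Omega'$ and
\begin{equation}\label{eq:split}
\Delta(F)\Omega_{j+1}=\Delta(F)\Omega_j-\Delta(F)P\Omega'-\Delta(F)D\Omega'.
\end{equation}
We bound the two subtracted terms from below.\medskip

\noindent\textbf{Claim 1.} $\Delta(F)P\Omega'\ge-r^3\kappa k_j/u$.\medskip

Let $s=HP\Omega_j=H^2P\Omega'$, so that $0<s\le p_j$. Apply Lemma \ref{lem:BH}(1) with $\Omega=P\Omega'$, and then \eqref{eq:change} with $Q=P$. This gives
\[
\Delta(F)P\Omega'\ge-\frac{r^3}s\,\iota_{P\Omega_j}(F)^2\ge-\frac{r^3s}{p_j^2}\,\kappa k_j\ge-\frac{r^3\kappa k_j}u .
\]

For the other term put $m_i=D_iH\Omega_j\ge0$.\medskip

\noindent\textbf{Claim 2.} If $N$ is large, then $\Delta(F)D_i\Omega'\ge-r^3(\lambda\sqrt{k_j}+1)^2m_i$ for all $i$.\medskip

Suppose first that $m_i=0$. As $H$ is ample, this forces $\dim\pi(D_i)<j$. Then $A^jD_i\equiv0$, and both sides vanish.

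Now let $m_i>0$. Let $B$ be the reduced preimage of $D_i$ in $Y_N$. It is smooth and $B\equiv D_i/N$. Put
\[
\beta=BH\Omega_j=m_i/N .
\]
The sheaf $F|_B$ is torsion-free. Let $b$ be the sum of its instabilities with respect to $\Omega_j$ on the components of $B$. These components are permuted transitively by $G$, so they contribute equally to each of $b$, $\beta$ and $\Delta(F)B\Omega'$. Lemma \ref{lem:BH}(1) on one of them therefore gives
\begin{equation}\label{eq:onB}
\Delta(F)B\Omega'\ge-r^3b^2/\beta .
\end{equation}

We use the minimality of $F$ to bound $b$, and may assume $b>0$. Let $F|_B\to T$ be, on each component, the last quotient of the Harder-Narasimhan filtration. By uniqueness it is $G$-equivariant, of constant rank $\rho$ with $0<\rho<r$. Consider the elementary transform
\[
F^\flat=\ker(F\to T).
\]
It is reflexive, because $T$ has no non-zero subsheaf supported in codimension two in $Y_N$. It is equivariant and agrees with $F$ over $\tau^{-1}(U)$, so $F^\flat\in\cE_N$. If $e:B\to Y_N$ is the inclusion, Grothendieck-Riemann-Roch gives
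\[
c_1(F^\flat)=c_1(F)-\rho B,\qquad\ch_2(F^\flat)=\ch_2(F)-e_*c_1(T)+\frac\rho2B^2 .
\]
Since $\Delta=c_1^2-2r\ch_2$ and $b=\big(c_1(F)B/r-e_*c_1(T)/\rho\big)\Omega_j$, we get
\[
\Delta(F^\flat)\Omega_j=\Delta(F)\Omega_j-2r\rho b-\rho(r-\rho)B^2\Omega_j .
\]
Also $\iota_{H\Omega_j}(F^\flat)\le\iota_{H\Omega_j}(F)+\beta$ by Lemma \ref{lem:iota}(2), and $\iota_{H\Omega_j}(F)\le\sqrt{k_j}$ by \eqref{eq:coercive}. Hence
\[
0\le\Phi_j(F^\flat)-\Phi_j(F)\le-2r\rho b+r\rho\,|B^2\Omega_j|+\lambda\big(2\sqrt{k_j}\,\beta+\beta^2\big).
\]
It follows that $b\le|B^2\Omega_j|+\lambda\beta(\sqrt{k_j}+\beta)$, that is,
\[
\frac b\beta\le\lambda\sqrt{k_j}+\frac1N\Big(\frac{|D_i^2\Omega_j|}{m_i}+\lambda m_i\Big).
\]
The bracket depends neither on $N$ nor on $F$, so $b/\beta\le\lambda\sqrt{k_j}+1$ for large $N$. Substituting this in \eqref{eq:onB} and multiplying by $N$ proves Claim 2.\medskip

We have $\sum d_im_i=DH\Omega_j\le p_j\le v$. So \eqref{eq:split} and the two claims give
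\[
\Delta(F)\Omega_{j+1}\le k_j+\frac{r^3\kappa k_j}u+r^3\big(\lambda\sqrt{k_j}+1\big)^2v .
\]
Moreover $H\Omega_{j+1}=A\Omega_j$, so $\iota_{H\Omega_{j+1}}(F)^2\le\kappa k_j$ by \eqref{eq:changeA}. Thus $\Phi_{j+1}(F)$ is bounded by a constant $k_{j+1}$ of the required kind.
\end{proof}

\section{Boundedness results}\label{sec:boundedness}

We can now prove Theorem \ref{thm:intro2}, allowing also a bounded instability.

\begin{thm}[Uniform boundedness over birational models]\label{thm:main}
Fix a non-empty open set $U\subset X$, an ample $\Q$-divisor $A$, a rank $r$ and real numbers $v,a,c$. Consider all triples $(Y,H,E)$, where $\pi:Y\to X$ is a $U$-modification, $H$ is a nef class on $Y$ dominating $A$ over $U$, and $E$ is a reflexive sheaf of rank $r$ on $Y$, such that
\[
H^n\le v,\qquad\Delta(E)H^{n-2}\le c,\qquad\iota_{H^{n-1}}(E)\le a .
\]
\begin{enumerate}
\item There is a bounded set $\cF$ of reflexive sheaves on $X$ such that for each triple $E|_U\cong(F\otimes L)|_U$, with $F\in\cF$ and $L$ a line bundle on $X$.
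\item If the numerical class of $\pi_*c_1(E)$ is also fixed, then $\cF$ can be chosen so that $L$ is always trivial.
\end{enumerate}
\end{thm}
\begin{proof}\

\noindent\textbf{Step 1.} Reduction to the setting of Section \ref{sec:comparison}.\medskip

Let $\mu:Y'\to Y$ be a further $U$-modification and put $E'=(\mu^*E)^{\vee\vee}$. Then $\mu^*H$ dominates $A$ over $U$. We have $\mu_*\Delta(E')=\Delta(E)$ because $E$ is locally free outside codimension three, and the instability is unchanged by Lemma \ref{lem:iota}(3). So we may replace $(Y,H,E)$ by $(Y',\mu^*H,E')$ whenever we wish.

Choose once and for all a $U$-modification $g:X_1\to X$ such that $X_1\setminus U$ is a simple normal crossing divisor, and an effective $g$-exceptional $\Q$-divisor $\Theta$ such that $A_1=g^*A-\Theta$ is ample. We may assume that each $Y$ maps to $X_1$, and then $H$ dominates $A_1$ over $U$. A family of sheaves on $X_1$ can be restricted to $U$ and extended to a family on $X$, and line bundles on $U$ extend to $X$. So it is enough to prove (1) for $(X_1,A_1)$. From now until Step 4 we therefore assume that $Z=X\setminus U$ is a simple normal crossing divisor, possibly empty. We assume the same of $Y\setminus U$.

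Write $H\equiv\pi^*A+P+D$. Choose a small ample class $A'$ on $Y$ such that $H'=H+A'$ is rational. Then choose an effective $\Q$-divisor $D'$ with the same support as $D$, so close to $D$ that $P'=P+A'+D-D'$ is ample. The decomposition $H'\equiv\pi^*A+P'+D'$ is of the form \eqref{eq:setup}. The class $H'^{n-1}-H^{n-1}$ is movable and tends to zero with $A'$. So by Lemma \ref{lem:iota}(1), for small $A'$ the triple $(Y,H',E)$ satisfies our inequalities with $v,a,c$ each increased by one. We may thus assume that we are in the setting of Section \ref{sec:comparison}.\medskip

\noindent\textbf{Step 2.} Choice of covers.\medskip

Fix a divisor $M$ for $(X,Z)$ as in Lemma \ref{lem:Kummer}(1), independently of the triple. Choose the divisor $R$ of that lemma so general that $(Y\setminus U)+\pi^*R$ also has simple normal crossings. The admissible divisor $B_X=Z+R$ depends on $Y$, but the numerical classes of its components do not. Enlarge $(Y\setminus U)+\pi^*R$ to an admissible divisor $B_Y$.

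Let $\sigma:X_N\to X$ and $\tau:Y_N\to Y$ be the $N$-th Kummer covers. As $Y\setminus B_Y\subset X\setminus B_X$, we have $\C(X_N)\subset\C(Y_N)$. So there is a generically finite morphism $f:Y_N\to X_N$ with $\sigma f=\pi\tau$. Let $G$ be the Galois group of $\tau$, and let $G_0\subset G$ be the subgroup fixing $\C(X_N)$. For large $N$, Theorem \ref{thm:comparison} provides a sheaf $E'\in\cE_N$, with a constant $C_1$ that is independent of the triple.\medskip

\noindent\textbf{Step 3.} Descent to $X$.\medskip

Put $F'=((f_*E')^{G_0})^{\vee\vee}$. This is a $G/G_0$-equivariant reflexive sheaf on $X_N$. Over $U$ we have $E'\cong f^*\sigma^*(E|_U)$ equivariantly. So over $U$ the sheaf $F'$ is equivariantly isomorphic to $\sigma^*(E|_U)$, and the natural map
\[
f^*\big((f_*E')^{G_0}\big)\to E'
\]
is an isomorphism. Over a generic point of $Z$ the map $\pi$ is an isomorphism, and $\sigma$ and $\tau$ both have ramification index $N$. There $f$ is finite and \'etale, and the same map is an isomorphism by Galois descent. Hence $E'\cong f^*F'$ outside the preimage of a closed subset of codimension at least two in $X_N$. Lemma \ref{lem:local} and Lemma \ref{lem:iota}(3) give
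\[
\frac{\Delta(F')\sigma^*A^{n-2}}{\deg\sigma}\le C_1,\qquad\frac{\iota_{\sigma^*A^{n-1}}(F')}{\deg\sigma}\le C_1 .
\]
By Proposition \ref{prop:average}, some eigensheaf $F$ of $\sigma_*F'$ has
\[
\Delta(F)A^{n-2}\le C_1+C,\qquad\iota_{A^{n-1}}(F)\le C_1+C,
\]
with $C$ independent of the triple. By the projection formula $F|_U$ is a twist of $E|_U$ by a line bundle. The group $\NS(X)/r\NS(X)$ is finite, so after a further twist $c_1(F)$ lies in a fixed finite set. Now (1) follows from Theorem \ref{thm:Maruyama}.\medskip

\noindent\textbf{Step 4.} Removing the twist.\medskip

We return to the original $X$. Let $\Sigma\subset\NS(X)$ be the subgroup generated by the prime divisors contained in $X\setminus U$. If $E|_U\cong(F\otimes L)|_U$, then $rc_1(L)=\pi_*c_1(E)-c_1(F)$ in the finitely generated group $\NS(X)/\Sigma$. Under the assumption of (2), this leaves finitely many possibilities for $c_1(L)$ modulo $\Sigma$. After changing $L$ by a divisor disjoint from $U$, it lies in one of finitely many components of the Picard scheme. The sheaves $F\otimes L$ then form a bounded set.
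\end{proof}

Let $K\subset N^1(X)_\R$ be a compact set of big classes. Each $\alpha\in K$ is the centre of an open ball on which the augmented base locus is contained in $\Bp(\alpha)$, and finitely many of the balls of half the radius cover $K$. So
\[
\Bp(K):=\bigcup_{\alpha\in K}\Bp(\alpha)\qquad\text{and}\qquad\Dp(K):=\bigcup_{\alpha\in K}\Dp(\alpha)
\]
are finite unions, and $\Bp(K)\setminus\Dp(K)$ has codimension at least two. For the same reason, every sufficiently small ample $\Q$-divisor $A$ satisfies
\begin{equation}\label{eq:smallA}
\Bp(\alpha-A)\subset\Bp(K)\qquad\text{for all }\alpha\in K .
\end{equation}

\begin{cor}\label{cor:nefbig}
Let $K$ be a compact set of nef and big classes. Then $\bigcup_{H\in K}\cR_H(r,\xi,c)$ is bounded over $X\setminus\Dp(K)$. The same holds if semistability is weakened to $\iota_{H^{n-1}}\le a$ for a fixed $a$.
\end{cor}
\begin{proof}
Let $U=X\setminus\Bp(K)$ and take $A$ as in \eqref{eq:smallA}. Given $H\in K$, choose a small ample class $A'$ such that $H-A-A'$ is the class of a $\Q$-divisor whose stable base locus misses $U$. Resolving the base ideal of a divisible multiple of this divisor gives a $U$-modification $\pi:Y\to X$ such that $\pi^*H$ dominates $A$ over $U$. As in Step 1 above, $(\pi^*E)^{\vee\vee}$ has the same invariants as $E$. By Theorem \ref{thm:main}(2), $E|_U\cong F|_U$ with $F$ in a bounded set of reflexive sheaves. An isomorphism of reflexive sheaves extends across codimension two, so it extends over $X\setminus\Dp(K)$.
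\end{proof}

The open set cannot be enlarged.

\begin{prop}\label{prop:sharp}
Let $n\ge3$ and $r\ge2$, let $H$ be nef, and let $D$ be a prime divisor with $H^{n-1}D=0$. If $V$ is an open set meeting $D$, then $\cR_H(r,-D,c)$ is not bounded over $V$ for large $c$.
\end{prop}
\begin{proof}
Let $A$ be very ample. There is a nef class $P$ with
\[
PH^{n-2}D=0\qquad\text{and}\qquad PA^{n-2}D>0.
\]
Indeed, if $HA^{n-2}D>0$ take $P=H$. Otherwise take $P=A$: if $tA-H$ is ample, then $0\le AH^{n-2}D\le t^{n-3}HA^{n-2}D=0$.

For $k\ge1$ choose a line bundle $M_k$ such that the classes $M_k-kP-A$ are ample and stay in a bounded subset of $N^1(X)_\R$. After adding a fixed multiple of $A$, all the $M_k$ are very ample, since $K_X+(n+2)A+L$ is very ample for every nef line bundle $L$. Take two general sections of $M_k$ and put
\[
E_k=\ker\big(\cO_X^2\to M_k|_D\big)\oplus\cO_X^{r-2}.
\]
Their common zero scheme $Z_k$ on $D$ is a generically reduced local complete intersection of codimension three in $X$, and each of its components meets $V$. Its degree is $M_k^2A^{n-3}D\ge kPA^{n-2}D$, which tends to infinity.

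The image $J$ of $\cO_X^2$ is torsion-free on $D$, so $E_k$ is reflexive. Since $J=M_k|_D$ outside $Z_k$, we have $c_1(E_k)=-D$ and $c_2(E_k)=M_kD$. Thus $c_2(E_k)H^{n-2}=(M_k-kP)DH^{n-2}$ is bounded. Also $E_k$ is a subsheaf of $\cO_X^r$ of slope zero, so it is $H^{n-1}$-semistable. Hence all the $E_k$ lie in one set $\cR_H(r,-D,c)$.

The $\cO_X$-module $J$ has projective dimension at most one outside $Z_k$, and two at the points of $Z_k$. So $E_k$ fails to be locally free exactly along $Z_k$. In a bounded set of reflexive sheaves the non-locally-free loci are cut out by minors of bounded degree, so the sum of the degrees of their components is bounded. This excludes boundedness of the $E_k$ over $V$.
\end{proof}

We turn to big classes that need not be nef. For a big $\Q$-divisor $L$ and a divisible integer $m$, resolve the base ideal of $|mL|$ by $\pi_m$, and write $mH_m$ for the moving part. The positive product $\langle L^p\rangle\in N^p(X)_\R$ is the limit of $\pi_{m*}(H_m^p)$ as $m$ becomes more and more divisible. By \cite[Sections 2 and 3]{BFJ} these products extend continuously to the big cone, and $\langle\alpha^n\rangle=\vol(\alpha)$. By \cite[Theorem A]{BFJ} the volume is differentiable there, with derivative $n\langle\alpha^{n-1}\rangle$.

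\begin{cor}\label{cor:big}
Let $K$ be a compact set of big classes, and fix $r,\xi,a,c$. Consider the vector bundles $E$ of rank $r$ with $c_1(E)\equiv\xi$ such that
\[
\Delta(E)\langle\alpha^{n-2}\rangle\le c\qquad\text{and}\qquad\iota_{\langle\alpha^{n-1}\rangle}(E)\le a
\]
for some $\alpha\in K$. They are bounded over $X\setminus\Dp(K)$.
\end{cor}
\begin{proof}
Let $U=X\setminus\Bp(K)$, take $A$ as in \eqref{eq:smallA}, and fix $E$ and $\alpha$. Let $L$ be a $\Q$-divisor close to $\alpha$ and let $m$ be sufficiently divisible. The base locus of $|m(L-A)|$ misses $U$. Its base ideal is contained in that of $|mL|$, because $|mA|$ is free. Resolve both ideals by a $U$-modification $\pi$, with fixed divisors $\Gamma'\ge\Gamma$ respectively. Then
\[
H:=\pi^*L-\frac\Gamma m=\pi^*A+\Big(\pi^*(L-A)-\frac{\Gamma'}m\Big)+\frac{\Gamma'-\Gamma}m
\]
is nef and dominates $A$ over $U$. In this way we get sequences $L_k\to\alpha$ and $(Y_k,H_k)$, with $\pi_{k*}(H_k^p)\to\langle\alpha^p\rangle$ for all $p$. For large $k$ we have
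\[
H_k^n\le1+\max_K\vol\qquad\text{and}\qquad\Delta(\pi_k^*E)H_k^{n-2}\le c+1.
\]
It remains to show that $\iota_{H_k^{n-1}}(\pi_k^*E)\le a+1$ for large $k$. The corollary then follows from Theorem \ref{thm:main}(2), as for Corollary \ref{cor:nefbig}.

For this we may twist $E$ and assume that it is globally generated. Put $\ell=\mu_{\langle\alpha^{n-1}\rangle}(E)-a-1$. Suppose that for infinitely many $k$ the bundle $\pi_k^*E$ has a torsion-free quotient $Q_k$ with
\[
\mu_{H_k^{n-1}}(Q_k)<\mu_{H_k^{n-1}}(\pi_k^*E)-a-1.
\]
The right hand side tends to $\ell$. On a higher birational model of $Y_k$ the corresponding quotient is locally free and has the same slope, and we keep the same notation there. The class $M_k=c_1(Q_k)/\rk Q_k$ is then nef. Its pushforward to $X$ is $\overline M_k=c_1(\overline Q_k)/\rk\overline Q_k$, where $\overline Q_k$ is the torsion-free quotient of $E$ with the same generic fibre.

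The classes $r!\,\overline M_k$ are integral and effective, and $\overline M_kA^{n-1}\le M_kH_k^{n-1}$ is bounded. So along a subsequence $\overline M_k\equiv\overline M$ is constant. For rational $t>0$, Siu's inequality \cite[Example 2.2.33]{Laz} gives
\[
H_k^n-ntH_k^{n-1}M_k\le\vol(H_k-tM_k)\le\vol(L_k-t\overline M).
\]
The second inequality holds because pushing forward does not decrease the volume and $L_k-\pi_{k*}H_k$ is effective. In the limit $\vol(\alpha)-nt\ell\le\vol(\alpha-t\overline M)$. Differentiating at $t=0$ we find $\langle\alpha^{n-1}\rangle\overline M\le\ell$. This contradicts $\iota_{\langle\alpha^{n-1}\rangle}(E)\le a$.
\end{proof}

\section{Applications}\label{sec:applications}

In this section $H$ is a nef and big class on $X$. The members of a bounded set have only finitely many Chern classes in integral cohomology, so Corollary \ref{cor:nefbig} gives the following at once.

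\begin{cor}
The Chern classes of the sheaves in $\cR_H(r,\xi,c)$ take finitely many values in $H^*(X\setminus\Dp(H),\Z)$. If $H^{n-1}D>0$ for every prime divisor $D$, then $\cR_H(r,\xi,c)$ is bounded.
\end{cor}

For example, on a threefold where $H$ has degree zero on only finitely many curves, an upper bound on $c_2H$ bounds both $c_2$ and $c_3$, whether or not these curves can be contracted.

Next we have a uniform version of Serre's theorem on the ample locus.

\begin{cor}
Suppose that $H$ is a Cartier divisor, and let $U=X\setminus\Bp(H)$. There is an integer $m>0$ such that, for all $E\in\cR_H(r,\xi,c)$, the sheaf $E(mH)|_U$ is generated by its sections over $U$.
\end{cor}
\begin{proof}
Let $\cF$ be the bounded set given by Corollary \ref{cor:nefbig}. Choose an ample divisor $A$ such that $F(A)$ is globally generated for all $F\in\cF$. Then choose $m$ such that $|mH-A|$ has no base points in $U$.
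\end{proof}

Finally, our results apply to contractions that leave the projective category, where the target may have no ample line bundle at all.

\begin{cor}
Let $g:X\to\overline X$ be a birational morphism onto a normal complete variety, not necessarily projective, that contracts every component of $\Dp(H)$. Then the reflexive sheaves $(g_*E)^{\vee\vee}$ with $E\in\cR_H(r,\xi,c)$ form a bounded set on $\overline X$.
\end{cor}
\begin{proof}
By Corollary \ref{cor:nefbig}, $E$ agrees outside $\Dp(H)$ with a member $F$ of a bounded set. As $g(\Dp(H))$ has codimension at least two, $(g_*E)^{\vee\vee}\cong(g_*F)^{\vee\vee}$. In a family over a reduced base, direct images and duals commute with passing to fibres over a dense open subset of the base. By Noetherian induction the sheaves $(g_*F)^{\vee\vee}$ form a bounded set.
\end{proof}

\end{document}
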